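\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\rme{\mathrm{e}}
\newcommand\sk{\operatorname{S}_{\kappa}}
\newcommand\ck{\operatorname{C}_{\kappa}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Necessary and sufficient conditions for classical super-integrability of potentials separable in polar coordinates in constant curvature spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.}
We find all analytic potentials on $\mathbb{S}^2$, $\mathbb{E}^2$ and $\mathbb{H}^2$ which separate in polar coordinates and have a third first integral polynomial in the momenta, with no bound on its degree. The radial term is of Kepler or oscillator type. The angular term is given by an explicit algebraic equation with arbitrarily many free parameters, and the integral by a product formula. We also treat meromorphic integrals for the family studied by Maciejewski, Przybylska and Yoshida. We replace their necessary condition by a necessary and sufficient one, and solve it for all periodic meromorphic angular terms with a Darboux point. Among these, only the Tremblay--Turbiner--Winternitz potentials and one complex degeneration of them are globally super-integrable.}

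\medskip
\noindent\textbf{Key words:} super-integrable systems, polynomial first integrals, meromorphic first integrals, ladder functions.

\section{Introduction}

A Hamiltonian system with two degrees of freedom is super-integrable if it has three functionally independent first integrals. Separation of variables supplies two of them. The third one may have a very high degree in the momenta, and this makes classification difficult.

The best known example is the Tremblay--Turbiner--Winternitz (TTW) potential $\omega^2r^2+U(\varphi)/r^2$ on the plane \cite{TTW}, where
\begin{equation}\label{eq:ttw}
U(\varphi)=\frac{a}{\cos^2(k\varphi)}+\frac{b}{\sin^2(k\varphi)}.
\end{equation}
For each rational $k\neq0$ it has a third polynomial integral \cite{KMP}. The same holds with a Kepler term in place of the oscillator \cite{PW}. Searches at low degrees revealed further, so-called exotic, angular terms \cite{TW,ELW,EWY}. Our aim is to find the complete list.

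For a surface of constant curvature $\kappa$ we put
\[
\sk(r):=\frac{\sin(\sqrt\kappa\, r)}{\sqrt\kappa},\qquad \ck(r):=\sk'(r),\qquad x:=\frac{\ck(r)}{\sk(r)},
\]
with $\sk(r)=r$ for $\kappa=0$. Then $\sk^{-2}(r)=x^2+\kappa=-\rmd x/\rmd r$. The general natural Hamiltonian separable in geodesic polar coordinates is
\begin{equation}\label{eq:H}
H=\frac12\left(p_r^2+\frac{p_\varphi^2}{\sk^2(r)}\right)+V,\qquad V=R(x)+\frac{U(\varphi)}{\sk^2(r)}.
\end{equation}
It has the first integral
\[
G=\tfrac12p_\varphi^2+U(\varphi).
\]
The potential does not change under
\begin{equation}\label{eq:shift}
R\mapsto R-c(x^2+\kappa),\qquad U\mapsto U+c,\qquad c\in\C.
\end{equation}
A first integral is called \emph{additional} if it is functionally independent of $H$ and $G$.

Let $R$ and $U$ be holomorphic in some discs; this includes the real analytic case. We call $V$ \emph{polynomially super-integrable} if, over some open set of the configuration space, there is an additional integral which is a polynomial in the momenta with holomorphic coefficients. Our main result is the following.

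\begin{theorem}\label{thm:pol}
The potential \eqref{eq:H} is polynomially super-integrable if and only if, after a change \eqref{eq:shift} and up to an additive constant in $R$, both of the following conditions hold.
\begin{enumerate}
\item $R=ax$ (Kepler) or $R=b/x^2$ (oscillator), where $a,b\in\C$ may be zero.
\item Either $U\equiv0$, or there are positive integers $n,d$ and numbers $c_1,\dots,c_d\in\C$, not necessarily distinct or non-zero, such that
\begin{equation}\label{eq:main}
\frac{U'}{2U}\sum_{j=1}^d\frac1{v_j}=n,\qquad v_j:=\sqrt{c_jU-1},
\end{equation}
for some choice of a branch of each square root.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:main} integrates to
\begin{equation}\label{eq:alg}
U^{l}\prod_{c_j\neq0}\frac{1+\rmi v_j}{1-\rmi v_j}=\rme^{2\rmi n(\varphi-\varphi_*)},
\end{equation}
where the integer $l$ is the number of $v_j$ equal to $\rmi$ minus the number equal to $-\rmi$. Thus $U$ is always an algebraic function of $\rme^{\rmi\varphi}$. The additional integrals are given by \eqref{eq:A} and \eqref{eq:Z} below.

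Our second result concerns meromorphic integrals for the family $R=0$, studied by Maciejewski, Przybylska and Yoshida \cite{MPY}. Now all variables are complex, and the phase space consists of the points of $\C^4$ where $\sk(r)\ne0$ and $U$ is holomorphic. A \emph{Darboux point} is a number $\varphi_0$ with $U'(\varphi_0)=0$ and $u_0:=U(\varphi_0)\neq0$. It gives the phase curves
\[
\Gamma_e=\{\varphi=\varphi_0,\ p_\varphi=0,\ H=e\},\qquad e\neq0,\ \kappa u_0.
\]
We say that the system is \emph{super-integrable at} $\varphi_0$ if it has an additional integral meromorphic in a connected neighbourhood of one of these curves.

\begin{theorem}\label{thm:mer}
Let $R=0$. Assume that $U$ is meromorphic on $\C$, has a non-zero period in $2\pi\Z$, and has a Darboux point $\varphi_0$.
\begin{enumerate}
\item The system is super-integrable at $\varphi_0$ if and only if
\begin{equation}\label{eq:mob}
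U=\frac{4u_0\,z^mM(z)^m}{\bigl(z^m+M(z)^m\bigr)^2},\qquad
M(z)=\frac{\beta z+1-\beta}{(1+\beta)z-\beta},\qquad z=\rme^{\rmi\nu(\varphi-\varphi_0)},
\end{equation}
for a positive integer $m$, a positive rational $\nu$, and $\beta\in\C$.
\item It has an additional integral which is meromorphic on the whole phase space, with a non-zero period in $2\pi\Z$ with respect to $\varphi$, if and only if, after a complex shift of $\varphi$, either $U$ is given by \eqref{eq:ttw} or
\begin{equation}\label{eq:morse}
U=u_0\bigl(2\rme^{\rmi k\varphi}-\rme^{2\rmi k\varphi}\bigr),
\end{equation}
with a rational $k\ne0$. The integral can then be chosen polynomial in the momenta.
\end{enumerate}
\end{theorem}

Periodicity just means that the function is single-valued on a finite cover of the complexified surface. For an arbitrary $U$ holomorphic near $\varphi_0$, a necessary and sufficient condition is given in Lemma~\ref{lem:crit}. We do not discuss the quantum problem or the minimal degree of the integrals.

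\section{Relation with known conditions for super-integrability}

The main result of \cite{MPY}, obtained by differential Galois theory, reads as follows.

\begin{theorem}[Maciejewski, Przybylska, Yoshida]\label{thm:mpy}
If $R=0$ and the system is super-integrable, then at each Darboux point $U''(\varphi_0)=2s^2U(\varphi_0)$ with a rational $s\ne0$.
\end{theorem}

This is the first of the infinitely many conditions contained in Lemma~\ref{lem:crit}, and it is not sufficient. For instance, $U=\cos^{-8}\varphi$ satisfies it at every Darboux point, with $s=2$. However, the only functions \eqref{eq:mob} without zeros are those with $\beta=0$, and their poles are double. So this potential is excluded by Theorem~\ref{thm:mer}.

Polynomial integrals of \eqref{eq:H} on the plane have been studied degree by degree: three in \cite{TW}, and four in \cite{ELW,ELWY}. Escobar-Ruiz, Winternitz and Yurdu\c{s}en \cite{EWY} considered a general degree $N$. They stated that only the Kepler and oscillator radial terms occur, checked this for $N\le5$, and deferred the general case. For the exotic angular terms they formulated conjectures based on $N=3,4,5$. Recently Marquette and Parr \cite{MP} constructed quantum systems with Painlev\'e~VI potentials and integrals of arbitrarily high order, starting from angular ladder operators of order at most four. The classical counterpart of that order is our $d$. Theorem~\ref{thm:pol} gives the classical potentials for every $d$ and every curvature, and shows that there are no others.

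Another approach asks only that bounded real orbits be closed. Onofri and Pauri \cite{OP}, and Gonera and Kaszubska \cite{GK} for $\kappa\neq0$, obtained in this way a larger class of radial terms, and angular terms depending on an arbitrary function; see also \cite{GG}. Our condition \eqref{eq:abel} is the complex local form of their isoperiodicity condition. That approach does not decide which of these systems have a polynomial integral, or which of the potentials are meromorphic.

Several of our tools are borrowed. The change of time is that of \cite{BKM,MPY}. Building integrals as products of ladder functions is standard \cite{KN,Mar,Ran}; here we prove that such functions must exist, and we find all potentials which admit them. Diagonalising the bracket with a known integral is an idea used in \cite{MS} for a linear integral, where the degree is preserved. Sums of inverse square roots resembling \eqref{eq:main} occur in Valent's super-integrable metrics of revolution \cite{Val}. The reduction of isoperiodicity to a M\"obius involution follows the treatment of rational potentials in \cite{CV,ACMP}.

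\section{Proof of Theorem~\ref{thm:pol}}

Put $y=-p_r$ and $p=p_\varphi$. In the time $\tau$ defined by $\rmd\tau=\rmd t/\sk^2(r)$, the Hamiltonian vector field is $X+D$, where
\[
X=y\,\partial_x-\bigl(2Gx+R'(x)\bigr)\partial_y,\qquad D=p\,\partial_\varphi-U'(\varphi)\,\partial_p .
\]
These fields do not contain $\kappa$. They commute, and both annihilate $G$ and
\[
E:=H-\kappa G=\tfrac12y^2+Gx^2+R(x).
\]
Hence $D$ maps integrals to integrals. At a generic point $X$ and $D$ span the common kernel of $\rmd E$ and $\rmd G$. Therefore an integral $F$ is additional exactly when $DF\not\equiv0$.

We write $X_g$ for $X$ with $G$ replaced by a constant $g$. In this section integrals are polynomial in $(y,p)$, and we shrink the discs in $x$ and $\varphi$ whenever convenient.

\subsection{Reduction to an eigenvalue problem}

\begin{lemma}\label{lem:fin}
For every integral $F$ there is a non-zero $P\in\C[\mu,g]$ such that $P(D,G)F=0$.
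\end{lemma}

\begin{proof}
Write $F=\sum_{k=0}^NF_k(x,\varphi,p)y^k$, and let $F_k=0$ for other $k$. The equation $(X+D)F=0$ means that
\begin{equation}\label{eq:rec}
\partial_xF_k+DF_{k+1}-(k+2)(2Gx+R')F_{k+2}=0,\qquad k=N,\dots,0,-1.
\end{equation}
Fix $x_0$. The equations with $k\ge0$ determine $F$, by successive integrations, from the functions $f_k:=F_k|_{x=x_0}$.

In these equations replace $D$ and $G$ by indeterminates $\mu$ and $g$. For $0\le j\le N$ let $\Psi_j(x,y;\mu,g)$ be the solution equal to $y^j$ at $x=x_0$. It is a polynomial in $y,\mu,g$, and
\[
(X_g+\mu)\Psi_j=\rho_j(x;\mu,g)
\]
does not depend on $y$. The operators $D$ and $G$ commute with each other and with all operations in $x$. Hence $F=\sum_j\Psi_j(x,y;D,G)f_j$, and the last equation in \eqref{eq:rec} becomes
\begin{equation}\label{eq:last}
\sum_{j=0}^N\rho_j(x;D,G)f_j=0\qquad\text{for all }x.
\end{equation}

We claim that, as $x$ varies, the vectors $(\rho_0,\dots,\rho_N)$ span $\C(\mu,g)^{N+1}$. Otherwise $\sum a_j\rho_j=0$ for all $x$, with some $a_j\in\C[\mu,g]$ not all zero. Then $\Psi=\sum a_j\Psi_j$ is a non-zero polynomial in $\mu$ with $X_g\Psi=-\mu\Psi$. This is impossible, because $X_g$ does not raise the degree in $\mu$.

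So there are $N+1$ values of $x$ for which the system \eqref{eq:last} has a non-zero determinant $P(\mu,g)$. Multiplication by the adjugate matrix gives $P(D,G)f_j=0$ for all $j$, and thus $P(D,G)F=0$.
\end{proof}

\begin{lemma}\label{lem:nil}
If $F$ is an additional integral, then $D^kF\not\equiv0$ for every $k\geq1$.
\end{lemma}

\begin{proof}
Let $F$ be an integral with $D^kF=0$. We show that it depends on $E$ and $G$. The map $(y,p)\mapsto(-y,-p)$ reverses $X$ and $D$. So the even and odd parts of $F$ are integrals killed by $D^k$, and the square of the odd part is an even integral killed by $D^{2k}$. Thus we may assume that $F$ is even.

The part $\bar F$ of highest degree in $(y,p)$ satisfies $\partial_\varphi^k\bar F=0$. It is an integral of $y\partial_x-p^2x\partial_y+p\partial_\varphi$, that is, of free motion on the plane. Killing tensors of a flat metric are polynomials in Killing vectors \cite{Tho}, so $\bar F$ is a polynomial in $p$ and $\rme^{\pm\rmi\varphi}(y\mp\rmi px)$. A trigonometric polynomial killed by $\partial_\varphi^k$ does not depend on $\varphi$. Being even, $\bar F$ is therefore a polynomial in $p^2$ and $y^2+p^2x^2$, which are the leading parts of $2G$ and $2E$. Subtracting the same polynomial in $2G$ and $2E$ lowers the degree of $F$. By induction, $F\in\C[E,G]$.
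\end{proof}

Assume now that $F$ is an additional integral. Factor the polynomial of Lemma~\ref{lem:fin} as $P=\mu^kQ_1\cdots Q_l$, with irreducible $Q_i$ not proportional to $\mu$. Apply the operators $Q_i(D,G)$ one after another to $D^kF\ne0$, and stop just before the result vanishes. This gives an integral $I\neq0$ and an irreducible polynomial $Q$ such that
\begin{equation}\label{eq:Q}
Q(D,G)I=0,\qquad Q(0,g)\not\equiv0.
\end{equation}

\subsection{The radial part of the potential}

\begin{lemma}\label{lem:rad}
If \eqref{eq:Q} holds, then $R=cx^2+ax+b/x^2+\mathrm{const}$ with $ab=0$, and $Q$ is proportional to $\mu^2+2n^2(g+c)$ for a positive integer $n$.
\end{lemma}

\begin{proof}
On integrals $D=-X$, so $Q(-X,G)I=0$. Fix $\varphi$ at which $I$ does not vanish identically. For all but finitely many $g$ we have $Q(0,g)\ne0$, and we can fix $p$ so that $G=g$ and $I$ remains a non-zero function of $(x,y)$. Splitting $Q(\cdot,g)$ into linear factors, we obtain a polynomial $\Psi\neq0$ in $y$, with coefficients holomorphic in $x$, such that
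\[
X_g\Psi=-\mu\Psi,\qquad Q(\mu,g)=0,\qquad\mu\neq0.
\]
We may also assume that $W:=gx^2+R$ is not constant.

On a small disc write $\Psi=\alpha(x)\prod_j(y-y_j(x))$. Since $X_g\Psi/\Psi$ has no pole at $y=y_j$, the function $X_g(y-y_j)=-W'-yy_j'$ vanishes there. Hence $y_j^2=2(e_j-W)$ with constants $e_j$, and $X_g(y-y_j)=-y_j'(y-y_j)$. The eigenvalue equation reduces to $\alpha'=0$ and $\sum y_j'=\mu$. Integrating, and collecting equal and opposite roots, we get
\begin{equation}\label{eq:roots}
\mu(x-x_*)=\sum_{j=1}^ln_j\sqrt{2(e_j-W)},
\end{equation}
with $l\ge1$, distinct $e_j$, and positive integers $n_j$.

In particular $R$ is an algebraic function. Let $\mathcal C$ be the set of finite limits of $R/x^2$ as $x\to\infty$ along its branches. This set is finite and does not depend on $g$. Analytic continuation of \eqref{eq:roots} in the variable $W$ changes the signs of the square roots independently. Choose signs $\epsilon_j=\pm1$ with $n_\epsilon:=\sum\epsilon_jn_j\neq0$, and let $W\to\infty$. Then $x\to\infty$ and $\mu^2x^2\sim-2n_\epsilon^2W$, so
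\begin{equation}\label{eq:mu}
\mu^2=-2n_\epsilon^2(g+c)\qquad\text{for some }c\in\mathcal C.
\end{equation}
Discard the countably many $g$ for which $k^2(g+c)=k'^2(g+c')$ with integers $0<k<k'$ and $c,c'\in\mathcal C$. For the remaining $g$, all non-zero $|n_\epsilon|$ equal $n:=\sum n_j$. If $l\ge2$, then $0\le n-2\min n_j<n$, and so $n=2\min n_j$. Thus either $l=1$, or $l=2$ and $n_1=n_2$.

If $l=1$, then \eqref{eq:roots} shows that $R$ is a polynomial of degree at most two. If $l=2$, the sum of the two square roots is a multiple of $x-x_*$, and the difference of their squares is a non-zero constant. It follows that
\[
W=\alpha_1(x-x_*)^2+\frac{b}{(x-x_*)^2}+\alpha_0,\qquad b\neq0.
\]
Then $x_*$ is the only pole of $R$, so this case occurs for all remaining $g$ with the same $x_*$. Subtracting the functions $W$ for two values of $g$, we see that $x^2$ is even about $x_*$. Hence $x_*=0$.

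In both cases $R$ has the stated form and $\mathcal C=\{c\}$. Some value of $n$ occurs for infinitely many $g$. By \eqref{eq:mu}, the irreducible polynomials $Q$ and $\mu^2+2n^2(g+c)$ have infinitely many common zeros, so they are proportional.
\end{proof}

Using \eqref{eq:shift} we make $c=0$. This proves the necessity of condition~1, and \eqref{eq:Q} becomes
\begin{equation}\label{eq:osc}
(D^2+2n^2G)I=0.
\end{equation}

\subsection{The angular part of the potential}

Let $U\not\equiv0$ and put $L:=\sqrt{2G}$. Note that $L$ is not a rational function of $p$.

\begin{lemma}\label{lem:ang}
If \eqref{eq:osc} holds with $I\neq0$, then $U$ satisfies \eqref{eq:main}. Conversely, if $U$ satisfies \eqref{eq:main}, then
\begin{equation}\label{eq:A}
A:=U^{-d/2}\prod_{j=1}^d(p+\rmi v_jL)\qquad\text{satisfies}\qquad DA=\rmi nLA.
\end{equation}
\end{lemma}

\begin{proof}
Fixing $x$ and $y$ in $I$, we get a non-zero solution $f(\varphi,p)$ of \eqref{eq:osc}, polynomial in $p$. The operator in \eqref{eq:osc} preserves parity in $p$, so we may take $f$ even or odd. Then $A:=Df+\rmi nLf$ is non-zero, and $DA=\rmi nLA$.

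The degrees of all monomials of $A$ in $(p,L)$ have the same parity. Multiplying them by suitable powers of $(L^2-p^2)/(2U)=1$, we make $A$ homogeneous. Thus $A=L^k\hat A(\varphi,v)$, where $\hat A$ is a polynomial in $v:=\rmi p/L$. We have $1+v^2=2U/L^2$, so in the coordinates $(\varphi,v)$
\[
D=-\rmi L\Delta,\qquad \Delta:=v\,\partial_\varphi+\gamma(1+v^2)\,\partial_v,\qquad\gamma:=\frac{U'}{2U}.
\]
The equation for $A$ becomes $\Delta\hat A=-n\hat A$. If $\gamma\equiv0$, comparison of the lowest powers of $v$ gives a contradiction. So $\gamma\not\equiv0$.

Write locally $\hat A=\alpha(\varphi)\prod_{j=1}^d(v-v_j(\varphi))$. As in the previous proof, $\Delta(v-v_j)$ vanishes at $v=v_j$, that is,
\[
v_jv_j'=\gamma(1+v_j^2).
\]
Hence $v_j\not\equiv0$ and $1+v_j^2=c_jU$ with a constant $c_j$. Moreover,
\[
\Delta(v-v_j)=\gamma\,(v-v_j)\Bigl(v-\frac1{v_j}\Bigr).
\]
Therefore
\[
\frac{\Delta\hat A}{\hat A}=v\Bigl(\frac{\alpha'}{\alpha}+d\gamma\Bigr)-\gamma\sum_{j=1}^d\frac1{v_j}.
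\]
This equals $-n$ exactly when $\alpha$ is proportional to $U^{-d/2}$ and \eqref{eq:main} holds. Since $L(v-v_j)=\rmi(p+\rmi v_jL)$, the same computation proves \eqref{eq:A}.
\end{proof}

\subsection{Explicit form of the additional integral}

It remains to prove sufficiency. Direct differentiation gives
\begin{align*}
B&:=Ly-\rmi(L^2x+a), & XB&=-\rmi LB, &&\text{if }R=ax,\\
K&:=(y-\rmi Lx)^2+2b/x^2, & XK&=-2\rmi LK, &&\text{if }R=b/x^2.
\end{align*}
Also $DB=DK=XA=0$. Hence
\begin{equation}\label{eq:Z}
Z=AB^n\qquad\text{or}\qquad Z=A^2K^n,
\end{equation}
respectively, is annihilated by $X+D$, while $DZ\not\equiv0$. Write $Z=Z_0+LZ_1$ with $Z_0,Z_1$ polynomial in the momenta. Since $L$ is not rational in $p$, both $Z_0$ and $Z_1$ are integrals. At least one of them is not killed by $D$, so it is additional. If $U\equiv0$, we use \eqref{eq:Z} with $L=p$, $A=\rme^{\rmi\varphi}$ and $n=1$; then $Z$ is itself polynomial. This finishes the proof of Theorem~\ref{thm:pol}.

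\section{Proof of Theorem~\ref{thm:mer}}

In this section $R=0$.

\subsection{A necessary and sufficient condition at a Darboux point}

Define $s$, up to sign, by $U''(\varphi_0)=2s^2u_0$. If $s\neq0$, there is a local coordinate $v=s(\varphi-\varphi_0)+\cdots$ such that $U=u_0(1+v^2)$. We denote its inverse by $\varphi=\phi(v)$.

\begin{lemma}\label{lem:crit}
Let $U$ be holomorphic near a Darboux point $\varphi_0$. The system is super-integrable at $\varphi_0$ if and only if $s$ is a non-zero rational number and
\begin{equation}\label{eq:abel}
\phi(v)-\phi(-v)=\frac2s\arctan v.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The return map.} Take $r_*$ with $\sk^2(r_*)=u_0/e$. Then $x_*:=x(r_*)\ne0$, because $e\neq\kappa u_0$. A solution which starts with $r=r_*$ and $y=0$ has
\[
x=x_*\cos\psi,\qquad y=-Lx_*\sin\psi,\qquad\psi=L\tau.
\]
Choose a path from $0$ to $\pi$ in the complex $\psi$-plane on which $x^2+\kappa\neq0$. Continue it to $2\pi$ along its image under $\psi\mapsto2\pi-\psi$. Then $x$ runs along a curve and back along the same curve, so $r$ and $y$ return to their initial values. Meanwhile a point $(\varphi,p)$ close to $(\varphi_0,0)$ stays close to it. It is transformed by the map $\Pi$ given by the flow of $D$ for the time $2\pi/L$.

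Let $F$ be an additional integral meromorphic near $\Gamma_e$. The hypersurface $y=0$ is transversal to the flow near $r_*$. So the integrals $F$ and $DF$ restrict to non-zero meromorphic functions on it. After a small change of $r_*$, the function $f(\varphi,p):=F|_{r=r_*,\,y=0}$ is meromorphic near $(\varphi_0,0)$, and
\begin{equation}\label{eq:inv}
f\circ\Pi=f,\qquad Df\not\equiv0.
\end{equation}

\emph{The linear part.} Ziglin's lemma \cite{Zig} states that, given two functionally independent meromorphic germs, there are two polynomials in them whose lowest order homogeneous parts are algebraically independent rational functions. Applied to $G$ and $f$, it yields two independent rational invariants of the linear part of $\Pi$. This linear part permutes their finite generic fibres, so it has finite order. It equals
\[
\exp\left[\frac{2\pi}{L_0}\begin{pmatrix}0&1\\-s^2L_0^2&0\end{pmatrix}\right],\qquad L_0:=\sqrt{2u_0}.
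\]
For $s=0$ this matrix has infinite order, and otherwise its eigenvalues are $\rme^{\pm2\pi\rmi s}$. So $s$ is rational and non-zero, as in Theorem~\ref{thm:mpy}. We take $s>0$.

\emph{The non-linear part.} The critical point of $G$ is now non-degenerate. In one degree of freedom the Birkhoff normal form converges \cite{Vey}: there are local holomorphic coordinates $(\xi,\eta)$ in which $G$ is a locally invertible function of $\xi\eta$ and
\[
D\xi=\rmi\Omega(G)\xi,\qquad D\eta=-\rmi\Omega(G)\eta,\qquad\Omega(u_0)=sL_0.
\]
A level $G=g\ne u_0$ is an annulus with coordinate $\xi$, and $\Pi$ multiplies $\xi$ by $\exp(2\pi\rmi\Omega/L)$.

Suppose that $\Omega/L$ is not constant. As an open map with a real value at $u_0$, it takes real irrational values at uncountably many $g$ near $u_0$. A meromorphic function on an annulus which is invariant under an irrational rotation is constant. So each of these levels lies in the polar set of $f$ or in the zero set of $Df$. These sets have only countably many components, a contradiction. Hence $\Omega=sL$.

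Conversely, let $\Omega=sL$ with $s=s_1/s_2$ for positive integers $s_1,s_2$. Then $\xi^{s_2}(y-\rmi Lx)^{s_1}$ is an additional integral, holomorphic near $\Gamma_e$.

\emph{The period.} Parametrise the level $g=u_0(1+\rho^2)$ by $v=\rho\cos\vartheta$ and $p=-L_0\rho\sin\vartheta$. Then
\[
\frac{2\pi}{\Omega}=\oint\frac{\rmd\varphi}{p}=\frac1{L_0}\int_0^{2\pi}\phi'(\rho\cos\vartheta)\,\rmd\vartheta,\qquad
\frac{2\pi}{sL}=\frac1{L_0}\int_0^{2\pi}\frac{\rmd\vartheta}{s(1+\rho^2\cos^2\vartheta)}.
\]
Comparing powers of $\rho$, we see that $\Omega=sL$ exactly when the even part of $\phi'(v)$ is $1/[s(1+v^2)]$. This is \eqref{eq:abel}.
\end{proof}

\subsection{Meromorphic solutions of the condition}

Put $\theta=s(\varphi-\varphi_0)$. Let $\sigma(\theta)=-\theta+\cdots$ be the local involution $v\mapsto-v$, and set
\[
\delta:=\theta-\sigma(\theta),\qquad\Phi(\theta):=\frac{2u_0}{U}-1=\frac{1-v^2}{1+v^2}.
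\]
Condition \eqref{eq:abel} says that $\delta=2\arctan v$. Equivalently, $U=u_0/\cos^2(\delta/2)$.

The function \eqref{eq:mob} satisfies this condition with $s=m\nu$. Indeed, $M$ is an involution with $M(1)=1$ and $M'(1)=-1$ which preserves $U$. So $\rme^{\rmi\delta}=(z/M(z))^m$, and \eqref{eq:mob} is exactly $u_0/\cos^2(\delta/2)$.

Conversely, let the system be super-integrable at $\varphi_0$. As $s$ is rational, the meromorphic function $\Phi$ has a period $2\pi N$ with a positive integer $N$. Near $\theta=0$ we have
\begin{equation}\label{eq:fun}
\cos\delta(\theta)=\Phi(\theta),\qquad\Phi\bigl(\theta-\delta(\theta)\bigr)=\Phi(\theta).
\end{equation}
The function $\delta$ continues along every path which avoids the discrete set where $\Phi\in\{1,-1,\infty\}$. Relations \eqref{eq:fun} hold for all branches so obtained.

\begin{lemma}
The function $\sin\delta$ is single-valued.
\end{lemma}

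\begin{proof}
Suppose not. Then near every point both values of $\sqrt{1-\Phi^2}$ occur as $\sin\delta$ for some branches of $\delta$. We construct points $\theta_j\in2\pi\Z$, for $j\geq0$, such that
\[
\Phi(\theta_j+\varepsilon)=1-\frac{\varepsilon^2}{2\lambda_j^2}+O(\varepsilon^3),\qquad\lambda_j=j+\tfrac12 .
\]
As $\delta'(0)=2$, we can take $\theta_0=0$. Near $\theta_j$ every branch of $\delta$ is holomorphic and has the form $2\pi k\pm\varepsilon/\lambda_j+O(\varepsilon^2)$ with $k\in\Z$. By our supposition, some branch has the minus sign. For this branch \eqref{eq:fun} gives
\[
\Phi\Bigl(\theta_j-2\pi k+\frac{\lambda_{j+1}}{\lambda_j}\,\varepsilon+O(\varepsilon^2)\Bigr)=\Phi(\theta_j+\varepsilon),
\]
so we can take $\theta_{j+1}=\theta_j-2\pi k$. Thus $\Phi''$ takes infinitely many values on $2\pi\Z$. This contradicts periodicity.
\end{proof}

It follows that $h:=\rme^{\rmi\delta}$ is single-valued. It solves $h^2-2\Phi h+1=0$, so it is meromorphic on $\C$, and $h(\theta+2\pi N)=h(\theta)^{\pm1}$. Hence there is a least positive integer $m$ such that $2\pi m$ is a period of $h$. Write $h=\hat h(z)$ with $z=\rme^{\rmi\theta/m}$. Since $\delta\circ\sigma=-\delta$ near $0$, every branch of $\sigma=\theta-\delta$ satisfies
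\begin{equation}\label{eq:h}
h(\sigma(\theta))=1/h(\theta).
\end{equation}

Continuation around a zero or pole of $h$ of order $k$ changes $\sigma$ by $\pm2\pi k$. By \eqref{eq:h}, $2\pi k$ is a period of $h$, so $m$ divides $k$. Therefore
\[
w:=\rme^{\rmi\sigma/m}=z\,h^{-1/m}
\]
is a meromorphic function of $\theta\in\C$. The shift of $\theta$ by $2\pi m$ multiplies it by $\rme^{2\pi\rmi j/m}$ for some integer $j$. From $\hat h(w)=1/h$ we see that $2\pi j$ is a period of $h$, so this factor is $1$. Thus $w=M(z)$, with $M$ meromorphic on $\C\setminus\{0\}$.

The identity $M(M(z))=z$ holds near $z=1$, and hence wherever $M(z)\ne0,\infty$. So $M$ takes each value other than $0$ and $\infty$ at most once. By Picard's theorem it has no essential singularity at $0$ or $\infty$, and thus it is a M\"obius map. It is an involution with $M(1)=1$ and $M'(1)=-1$, so it has the form given in \eqref{eq:mob}. Finally, $h=(z/M(z))^m$ and $U=4u_0/(h+2+h^{-1})$. This is \eqref{eq:mob} with $\nu=s/m$, and part~1 is proved.

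\subsection{Global integrals}

For $\beta=0$, formula \eqref{eq:mob} gives $U=u_0/\cos^2[m\nu(\varphi-\varphi_0)]$. For $m=1$ it gives
\[
U=4u_0\,\frac{\beta\bigl[(1+\beta)z-(1-\beta)z^{-1}\bigr]+1-2\beta^2}{\bigl[(1+\beta)z+(1-\beta)z^{-1}\bigr]^2}.
\]
If $\beta\ne\pm1$, a shift of $\varphi$ turns this into $(a_1+a_2\cos\nu\varphi)/\sin^2\nu\varphi$, which is \eqref{eq:ttw} with $k=\nu/2$. If $\beta=\pm1$, it is \eqref{eq:morse} with $k=\mp\nu$.

For \eqref{eq:ttw} the required polynomial integrals are given in \cite[Section~4]{MPY} for every $\kappa$. For \eqref{eq:morse} we may assume, after a reflection, that $k=n/l$ with positive integers $n,l$. Then \eqref{eq:main} holds with the roots $\rmi(1-\rme^{\rmi k\varphi})$ and $\rmi$, each repeated $l$ times. The coefficients of \eqref{eq:Z} are rational in $\rme^{\rmi k\varphi}$ and polynomial in $x$, as required.

It remains to show that there is no global integral when $m\ge2$ and $\beta\neq0$. Suppose that there is one. Then part~1 applies at every Darboux point.

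A function \eqref{eq:mob} has a zero in $\C$ exactly when $\beta\ne0$. In that case it tends to zero in at least one of the directions $\operatorname{Im}\varphi\to\pm\infty$, and in each such direction its exact order is $\rme^{-m\nu|\operatorname{Im}\varphi|}$. So $s=m\nu$ is determined by $U$ alone, and it is the same at all Darboux points.

Let $\omega=\rme^{2\pi\rmi/m}$. Let $z_1\neq0,\infty$ be a fixed point of $M/\omega$, with multiplier $\chi=M'(z_1)/\omega$. Near $z_1$ we have
\[
U=\frac{u_0}{\cos^2\Theta},\qquad\Theta=\frac{m}{2\rmi}\log\frac{M(z)}{\omega z},\qquad\frac{\rmd\Theta}{\rmd\varphi}\Big|_{z_1}=\frac s2(\chi-1).
\]
So $z_1$ gives a Darboux point, and $(\chi-1)^2=4$. That is, $\chi\in\{-1,3\}$.

If $\beta\ne\pm1$, neither $0$ nor $\infty$ is fixed by $M/\omega$. The multipliers at its two fixed points, counted with multiplicity, have product $1$. So both are $-1$, and the matrix of $M/\omega$ has zero trace. But this trace is proportional to $\beta(1-\omega)\neq0$.

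If $\beta=\pm1$, we may assume after a reflection that $M(z)=2-z$. For $m\ge3$ the fixed point $2/(1+\omega)$ has $\chi=-1/\omega\notin\{-1,3\}$.

There remains $m=2$ with $M(z)=2-z$. Here $U\to u_0$ as $z\to\infty$. Choose a positive integer $N$ such that $2\pi N$ is a period of the integral and $N\nu\in\Z$, and put $\zeta=\rme^{-\rmi(\varphi-\varphi_0)/N}$. On a level $G=g$ with real $g/u_0>1$ we have, near $\zeta=0$,
\[
D=-\frac{\rmi}{N}\sqrt{2(g-U)}\;\zeta\,\partial_\zeta .
\]
This holomorphic field has a simple zero at $\zeta=0$, so it is linearisable. The construction of the return map applies for small $\zeta\neq0$ and again gives \eqref{eq:inv}. On our level $\Pi$ is conjugate to the rotation through the angle $\pm(2\pi/N)\sqrt{1-u_0/g}$. This rotation is irrational for uncountably many $g$, and we get the same contradiction as in Lemma~\ref{lem:crit}. This finishes the proof of Theorem~\ref{thm:mer}.

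\section{Families of super-integrable systems on $\mathbb{E}^2$, $\mathbb{S}^2$ and $\mathbb{H}^2$}

\subsection{Real potentials with arbitrarily many parameters}

Fix positive integers $k,n$ with $k\le 2n$, and real numbers $c_1,\dots,c_k>c_0>0$. Define $U(\varphi)$ parametrically, with $v_0\in\R$, by
\begin{equation}\label{eq:real}
U=\frac{1+v_0^2}{c_0},\qquad n\varphi=k\arctan v_0+\sum_{j=1}^k\arctan v_j,\qquad v_j=\sqrt{c_jU-1}>|v_0|.
\end{equation}
We have
\[
n\frac{\rmd\varphi}{\rmd v_0}=\frac1{1+v_0^2}\Bigl(k+\sum_{j=1}^k\frac{v_0}{v_j}\Bigr)>0.
\]
So $U$ is real analytic on the sector $0<\varphi<k\pi/n$. It has a single minimum and tends to $+\infty$ at both ends. It satisfies \eqref{eq:main} with $d=2k$, the root $v_0$ being repeated $k$ times. The function
\[
A=U^{-k}(p_\varphi+\rmi v_0L)^k\prod_{j=1}^k(p_\varphi+\rmi v_jL)
\]
is analytic over the whole sector. Hence, for real $a$ or $b$, the real and imaginary parts of $Z_0$ and $Z_1$ contain a real additional integral defined there.

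The numbers $1/c_j$ are the finite branch points of $\rmd\varphi/\rmd U$ as a function of $U$. So all $k+1$ parameters are essential. The case $k=1$ is the TTW potential.

\subsection{Closed orbits without a polynomial integral}

Theorem~\ref{thm:pol} also decides the question for the family of Gonera and Gonera \cite{GG}. With a Kepler or oscillator radial term, and in our normalisation, this family is given by
\[
2\nu\varphi=\pm\arccos\Phi\pm\arccos(\alpha_1\Phi+\alpha_2),\qquad\Phi=2u_0/U-1.
\]
Let $\alpha_1\ne0$ and $\alpha_1-\alpha_2\neq\pm1$. Then the second term contributes to $\rmd\varphi/\rmd U$ a non-zero multiple of $1/(U\sqrt{T(U)})$, where $T$ is a quadratic polynomial with distinct roots. Square roots of distinct monic square-free polynomials are linearly independent over $\C(U)$. So \eqref{eq:main} cannot hold, and these systems have no additional polynomial integral of any degree.

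\subsection{Rational potentials which are super-integrable only locally}

In \eqref{eq:mob} take $\varphi_0=0$, $\nu=2$ and $2\rmi\beta=\alpha\in\R$. In Cartesian coordinates on $\mathbb{E}^2$ we obtain the rational homogeneous potential of degree $-2$
\[
V=\frac{u_0}{q_1^2+q_2^2}\,\frac{|w|^{2m}}{(\operatorname{Re}w^m)^2},\qquad w=(q_1+\rmi q_2)(q_1+\alpha q_2+\rmi q_2).
\]
By Theorem~\ref{thm:mer} and the proof of Lemma~\ref{lem:crit}, it always has an additional integral holomorphic near the phase curves $\Gamma_e$ lying over the line $q_2=0$. It has a global meromorphic additional integral only if $m=1$ or $\alpha=0$. Thus no test carried out along one of these curves alone, to whatever order, can decide global super-integrability.

\end{document}
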